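\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dth}{\,\mathrm{d}\theta}

\title{Move-Ahead-$k$ Is Within $O(k)$ of Optimal for IID List Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-organizing list pays the position of each requested item and then moves that item forward. In 1976, Rivest proposed the rules \emph{Move-Ahead-$k$}, which advance the item by $k$ positions and thus interpolate between Transposition and Move-to-Front. For i.i.d.\ requests, the two extremes are now well understood, thanks to explicit formulas for their stationary distributions. No such formula is known for the rules in between, and bounding their cost on general distributions has remained open.

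We show that on \emph{every} distribution, the stationary expected cost of Move-Ahead-$k$ is at most $\OPT+8k$, where $\OPT$ is the cost of the best static order. The additive term is tight up to the constant. The result extends to jumps whose length depends on the position. In particular, we obtain a deterministic \emph{memoryless} rule that costs $(1+\epsilon)\OPT+O(1)$ on i.i.d.\ requests and is $O(1/\epsilon)$-competitive on adversarial ones. The proof carries the inversion decomposition and gap variables of Coester's analysis of Transposition over to Markov chains whose stationary distribution is unknown.
\end{abstract}

\section{Introduction}

When a sequential search finds an item, how far forward should the item be moved? A long jump adapts quickly, but lets a rare item obstruct many frequent ones. A short jump does little harm, but also corrects little. The \emph{list update} problem captures this tension. There are $n$ items in a list, a request costs the current position of the requested item, and this item may then be moved forward for free.

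We work in the classical \emph{i.i.d.\ model} of McCabe~\cite{McCabe65}. Each request is for item $i$ with probability $p_i$, independently of the past, where $p_1\ge\dots\ge p_n$. An algorithm that knows $p$ does best by keeping the items sorted, and pays
\[
\OPT=\sum_{i=1}^n ip_i
\]
per request in expectation. A \emph{memoryless} rule does not know $p$ and stores nothing except the list. It defines a Markov chain on permutations, and is judged by its expected cost in stationarity. The most basic family of such rules is due to Rivest~\cite{Rivest76}:

\begin{description}
\item[Move-Ahead-$k$:] Move the requested item forward by $k$ positions, or to the front if fewer than $k$ items precede it.
\end{description}

The case $k=1$ is Transposition, and the case $k\ge n-1$ is Move-to-Front. For Move-to-Front, the worst-case ratio between stationary cost and $\OPT$ is exactly $\pi/2$~\cite{GonnetMS81,ChungHS88}. For Transposition, Coester~\cite{Coester26} recently proved the bound $\OPT+1$.

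Far less is known about the rest of the family. It has been studied by simulation~\cite{Rivest76,Tenenbaum78,BachrachE97}, and for distributions in which all items but one are equally likely~\cite{GonnetMS81,KanR80}. The stationary cost is conjectured to increase with $k$ (see~\cite{Bitner79,GonnetMS81} and the survey~\cite{HesterH85}), but even this conjecture would give only the bound $\frac{\pi}{2}\OPT$. We are not aware of any earlier proof that Move-Ahead-$2$ is within a constant factor of $\OPT$ on all distributions.

The obstacle is the lack of a formula. The analyses of both extremes start from explicit stationary probabilities. For $2\le k\le n-2$ no general expression for them is known, and the chain is not reversible: a request to $c$ turns the list $abc\cdots$ into $cab\cdots$, and no single request undoes this.

Our main result determines the worst-case price of a jump of length $k$, up to a constant factor.

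\begin{theorem}\label{thm:main}
For all $n$, $k$ and $p$, the stationary expected cost of Move-Ahead-$k$ is at most $\OPT+8k$.
\end{theorem}

Hence Move-Ahead-$k$ has cost $(1+o(1))\OPT$ whenever $k=o(\OPT)$. For Zipf's law $p_i\propto 1/i$, this allows any $k=o(n/\log n)$.

The proof also applies when the length of the jump depends on where the item was found. Call $d\colon\{1,2,\dots\}\to\{1,2,\dots\}$ a \emph{jump function} if it is nondecreasing and $d(u+2)\le d(u)+1$ for all $u$. The rule \emph{Move-Ahead-$d$} sends an item requested at position $u$ to position $\max\{1,u-d(u)\}$. Its excess over $\OPT$ is at most a constant times the average value of $d$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for every jump function $d$ and every $p$. If $U$ is the position of the requested item under Move-Ahead-$d$ in stationarity, then
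\[
\E[U]\le \OPT+C\cdot\E[d(U)].
\]
\end{theorem}

This bears on the familiar conflict between the i.i.d.\ model and the adversarial one. Move-to-Front is $2$-competitive but can lose a factor $\pi/2$ on i.i.d.\ requests, while Transposition is nearly optimal on i.i.d.\ requests but has unbounded competitive ratio~\cite{SleatorT85}. Moving a small \emph{fraction} of the way to the front does well in both.

\begin{corollary}\label{cor:both}
For every $\epsilon\in(0,1]$ there is a deterministic memoryless rule that is $O(1/\epsilon)$-competitive and has stationary expected cost at most $(1+\epsilon)\OPT+O(1)$ for every $p$. The hidden constants are absolute.
\end{corollary}

We complement these bounds with a matching lower bound.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $p_i\propto n+1-i$. If $d$ is a jump function with $d(n)\le 4d(\lceil n/2\rceil)$, then the stationary expected cost of Move-Ahead-$d$ is at least $\OPT+\Omega(\min\{d(n),n\})$.
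\end{theorem}

So the worst-case excess of Move-Ahead-$k$ on $n$ items is $\Theta(\min\{k,n\})$. The theorem also shows that the trade-off in Corollary~\ref{cor:both} is the best possible among move-ahead rules, up to constants (Appendix~\ref{app:lower}). We do not prove the monotonicity conjecture mentioned above. Our bounds show that it holds up to an additive $8k$, and that on the distribution of Theorem~\ref{thm:lower}, Move-Ahead-$k$ is strictly cheaper than Move-Ahead-$k'$ once $k'<n$ exceeds $k$ by a large enough constant factor.

Finally, the guarantee does not have to wait for the chain to mix, which can take arbitrarily long when some $p_i$ are tiny.

\begin{theorem}\label{thm:finite}
For every $p$ and every initial list, the expected total cost of Move-Ahead-$k$ on the first $T$ requests is at most
\[
(\OPT+9k)\,T+\frac{3n^4\ln n}{k^2}.
\]
\end{theorem}

\subsection{Additional Related Work}

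The closest work is~\cite{Coester26}, whose constant for $k=1$ is better than ours. Mizgerd~\cite{Mizgerd26} showed that Transposition has expected cost at most $\OPT+1250$ after $n^{29}$ requests. His bound holds at individual times, whereas Theorem~\ref{thm:finite} concerns the time average. The trade-off between stationary cost and speed of convergence was studied by Bitner~\cite{Bitner79}.

Algorithms that perform well in both input models are known if memory is allowed. Albers and Mitzenmacher~\cite{AlbersM98} showed that the $2$-competitive Timestamp algorithm improves on the ratio $\pi/2$. The Sort-by-Delay algorithms of Schulz~\cite{Schulz98} are each constant-competitive, and their i.i.d.\ cost approaches $\OPT$ as their parameter grows. These algorithms store past request times for every item.

We use two standard tools. Projecting a permutation to $0/1$-words by thresholding is common in the study of card shuffling~\cite{Wilson04,BenjaminiBHM05}. Potential functions based on inversions have been used for list update since Sleator and Tarjan~\cite{SleatorT85}.

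\subsection{Proof Overview}

We take our plan from Coester~\cite{Coester26}. He writes the excess cost as a weighted sum of inversions, passes to the \emph{gap variables} $x_m=p_m-p_{m+1}$, and charges each item at most its own probability. The charging inequality is proved one coefficient at a time, by an injection that relies on the product form of the stationary distribution. We keep the decomposition, the gap variables and the form of the charge, and replace the injection by a potential function.

In gap variables, the excess cost of a list is $\sum_m x_mI_m$. Here $I_m$ is the number of inversions in the $0/1$-word that marks the $m$ most likely items. We treat one gap at a time. For a threshold $\theta$ inside the gap, call an item \emph{heavy} if its probability exceeds $\theta$, and \emph{light} otherwise. Requests to heavy items remove inversions of the word, and requests to light items create them. The true dynamics are therefore more favorable than the \emph{neutral} dynamics, in which every position is requested at rate $\theta$. The drift under the neutral dynamics can be computed by summation by parts.

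\paragraph{Intuition for the bound.} Suppose that one item has probability $(1+\delta)\theta$, and all others have probability $\theta$. The special item jumps $k$ steps forward at rate $(1+\delta)\theta$ and is pushed one step back at rate $k\theta$. Its drift is $\delta k\theta$ and its variance is about $k^2\theta$, so it should stay within distance about $k/\delta$ of the front. Each inversion costs $\delta\theta$. The total is about $k\theta$, whatever the value of $\delta$. For general $p$, the difficulty is that many items can have probability arbitrarily close to $\theta$, so that a single threshold has no usable drift.

\paragraph{Proving the bound.} We give each inversion a weight that is quadratic in its location. This choice makes the neutral drift at most $-I_m/2$, plus errors that come from nearby pairs of one heavy and one light item. The main error of a pair is \emph{linear} in a certain count $Z$. The true dynamics gain a term over the neutral ones that is \emph{quadratic} in $Z$, and proportional to the distance between $\theta$ and the probability of the rear item. The gain is too small when this distance is small. However, $Z$ can only grow as the distance grows. After integrating over all thresholds, this monotonicity bounds the net error of the pair by a constant times the probabilities of its two items. Every item belongs to at most $2k$ pairs, so the total is $O(k)$.

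\paragraph{Organization.} Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:decomposition} decomposes the excess cost. Section~\ref{sec:potential} defines the potential for one threshold and bounds its drift. Section~\ref{sec:integrate} integrates over thresholds and proves Theorems~\ref{thm:main} and~\ref{thm:general} and Corollary~\ref{cor:both}. Theorems~\ref{thm:lower} and~\ref{thm:finite} are proved in Appendices~\ref{app:lower} and~\ref{app:finite}.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Move-Ahead Rules as Markov Chains}

Items of probability zero eventually settle at the end of the list, so we assume $p_n>0$. A state is a permutation $\sigma$, where $\sigma(s)$ is the item at position $s$. We write
\[
q_s:=p_{\sigma(s)}\quad(1\le s\le n),\qquad q_s:=0\quad(s>n).
\]
That is, we pad the list with infinitely many items that are never requested. The expected cost of a request in state $\sigma$ is $\cost(\sigma)=\sum_s sq_s$.

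Fix a jump function $d$; Move-Ahead-$k$ is the case $d\equiv k$. A request at position $u\ge 2$ applies a permutation of positions that moves $u$ and fixes all larger positions. By induction, these permutations generate $S_n$. A request at position $1$ changes nothing. The chain is thus irreducible and aperiodic, with a unique stationary distribution.

For a function $F$ on states, let $\D F(\sigma)$ be its \emph{drift}, the expected change of $F$ caused by one request in state $\sigma$. The only property of the stationary distribution that we use is
\begin{equation}\label{eq:stationary}
\E[\D F(\sigma)]=0\qquad\text{for every }F.
\end{equation}

\subsection{Arcs and Unit Flows}

An \emph{arc} is a pair of integers $(t,u)$ with $u\ge1$ and $u-d(u)\le t<u$. For $t\ge1$, this means that an item requested at position $u$ passes the item at position $t$. Arcs with $t\le0$ are included for bookkeeping. Since $u-d(u)$ is nondecreasing and unbounded, the arcs that leave a given $t\ge0$ end at $t+1,\dots,t+k_t$, for some finite $k_t\ge1$.

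\begin{definition}[Unit flow]
A \emph{unit flow} is a sequence $(\omega_t)_{t\in\mathbb Z}$ of nonnegative numbers, positive for $t\ge1$, such that
\begin{equation}\label{eq:cut}
\sum_{\text{arcs }(t,u)\colon t\le s<u}\omega_t=1\qquad\text{for all }s\ge0.
\end{equation}
For an arc $(s,u)$, put $b_{su}:=\sum_{t=u-d(u)}^{s}\omega_t$, and put $b_{su}:=0$ for all other pairs. The flow has \emph{load} at most $\Lambda$ if $\sum_{s\ge1}b_{su}\le\Lambda$ for all $u$.
\end{definition}

Equation~\eqref{eq:cut} says that $\sum_u b_{su}=1$ for all $s\ge0$. Subtracting two consecutive instances of it gives conservation of flow:
\begin{equation}\label{eq:conservation}
k_u\,\omega_u=\sum_{t\colon(t,u)\text{ arc}}\omega_t\qquad\text{for all }u\ge1.
\end{equation}

\begin{example}\label{ex:flow}
For Move-Ahead-$k$ we have $k_t=k$, and the sum in~\eqref{eq:cut} has $k(k+1)/2$ terms. So the constant sequence $\omega_t=\omega:=\frac{2}{k(k+1)}$ is a unit flow. It has $b_{s,s+j}=(k+1-j)\,\omega$ for $1\le j\le k$, and hence load at most $1$.
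\end{example}

Through Section~\ref{sec:charge}, we fix a unit flow of load at most $\Lambda$, where $\Lambda\ge1$. Readers interested only in Theorem~\ref{thm:main} may take the flow of Example~\ref{ex:flow}.

\section{Decomposing the Excess Cost by Gaps}\label{sec:decomposition}

Given a threshold $\theta>0$, call position $s\ge1$ \emph{heavy} if $q_s>\theta$, and \emph{light} otherwise. Let $\eta_s=1$ for heavy positions and $\eta_s=0$ for light ones. An \emph{inversion} of the word $\eta$ is a pair $s<u$ with $s$ light and $u$ heavy. Let $I_\theta(\sigma)$ be the number of inversions.

The next lemma is the inversion decomposition of~\cite{Coester26}, written in terms of thresholds.

\begin{lemma}[Gap decomposition]\label{lem:gaps}
For every state $\sigma$,
\[
\cost(\sigma)-\OPT=\int_0^\infty I_\theta(\sigma)\dth.
\]
\end{lemma}

\begin{proof}
We have $\cost(\sigma)=1+\sum_{s<u}q_u$ and $\OPT=1+\sum_{s<u}\min\{q_s,q_u\}$. The difference is $\sum_{s<u}\max\{q_u-q_s,0\}$. The pair $s<u$ is an inversion exactly when $q_s\le\theta<q_u$, which proves the claim.
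\end{proof}

The integrand is constant on each interval $[p_{m+1},p_m)$, and its value there is the coefficient of the gap variable $x_m$.

\section{A Potential for One Threshold}\label{sec:potential}

In this section we fix $\theta>0$ and a state. Let $m$ be the number of heavy positions, and let $I:=I_\theta$. For $s\ge1$, define
\[
G_s:=1+\#\{\text{light positions before }s\},\qquad
H_s:=\#\{\text{heavy positions at or after }s\}.
\]
Counting the positions before $s$ gives $s=G_s+m-H_s$. An arc $(s,u)$ is \emph{mixed} if $s\ge1$ and $\eta_s\ne\eta_u$. There are finitely many mixed arcs, and each has $G_s,H_s\ge1$.

\subsection{The Inversion Diagram}

The \emph{diagram} of $\eta$ is the set of cells $(g,h)$ such that the $g$th light position from the front precedes the $h$th heavy position from the back. It has $I$ cells. Put
\[
\beta:=\frac1{8\Lambda},\qquad
\varphi(g,h):=gh+\beta g(g-1)+\beta h(h-1),
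\]
and define the potential
\[
\Phi_\theta:=\sum_{(g,h)\text{ in the diagram}}\omega_{g+m-h}\,\varphi(g,h).
\]
We abbreviate $w_s:=\varphi(G_s,H_s)$ for $s\ge1$, and set $w_s:=0$ for $s\le0$.

\begin{lemma}[Drift formula]\label{lem:formula}
We have
\[
\D\Phi_\theta=\theta S-\sum_{(s,u)\text{ mixed}}|q_u-\theta|\,\omega_sw_s,
\qquad\text{where}\quad
S:=\sum_{\text{arcs }(s,u)\colon s\ge1}(\eta_s-\eta_u)\,\omega_sw_s.
\]
\end{lemma}

\begin{proof}
Consider a request at position $u$.

Suppose that $u$ is heavy. The light items keep their relative order. A light item at position $s$ is the $G_s$th light item and has $H_s$ heavy items behind it. If it is passed, this number drops by one, which removes the cell $(G_s,H_s)$.

Suppose that $u$ is light. The heavy items keep their relative order. A heavy item at position $s$ is the $H_s$th heavy item from the back and has $G_s-1$ light items ahead of it. If it is passed, this number grows by one, which adds the cell $(G_s,H_s)$.

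No other cells change, and the cell $(G_s,H_s)$ has weight $\omega_sw_s$. Hence
\[
\D\Phi_\theta=\sum_{(s,u)\text{ mixed}}q_u(\eta_s-\eta_u)\,\omega_sw_s.
\]
Now write $q_u=\theta+(q_u-\theta)$, and note that $(q_u-\theta)(\eta_s-\eta_u)=-|q_u-\theta|$ on every mixed arc.
\end{proof}

\begin{example}
Let $\eta=101001\,000\cdots$ and $k=3$. The diagram is $\{(1,1),(2,1),(3,1),(1,2)\}$. A request at position $6$ passes the light positions $4$ and $5$, and removes $(2,1)$ and $(3,1)$. A request at position $5$ instead passes the heavy position $3$, and adds $(2,2)$.
\end{example}

\subsection{The Neutral Drift}

The term $\theta S$ is the drift under the neutral dynamics. To bound it, define for each mixed arc
\begin{equation}\label{eq:Z}
Z_{su}:=\begin{cases}
H_s&\text{if $s$ is light and $u$ is heavy,}\\
G_s&\text{if $s$ is heavy and $u$ is light.}
\end{cases}
\end{equation}

\begin{lemma}[Neutral drift]\label{lem:neutral}
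\[
S\le-\frac I2+\frac1{4\Lambda}\sum_{s\ge1}(k_s-1)\,\eta_s+\sum_{(s,u)\text{ mixed}}b_{su}Z_{su}.
\]
\end{lemma}

\begin{proof}
We proceed in three steps. All sums have finitely many nonzero terms.

\paragraph{Step 1: sum by parts.}
By~\eqref{eq:conservation}, $\sum_{u\ge1}k_u\omega_u\eta_uw_u=\sum_{\text{arcs }(t,u)}\omega_t\eta_uw_u$. Since $w_t=0$ for $t\le0$, it follows that
\begin{equation}\label{eq:parts}
S=\sum_{\text{arcs }(t,u)}\omega_t\,\eta_u\,(w_u-w_t)
=\sum_{s\ge0}(w_{s+1}-w_s)\sum_u b_{su}\eta_u.
\end{equation}
The second equality comes from writing $w_u-w_t$ as a telescoping sum.

\paragraph{Step 2: extract the main term.}
Going from $s$ to $s+1$ increases $G$ by one if $s$ is light, and decreases $H$ by one if $s$ is heavy. So for $s\ge1$,
\begin{equation}\label{eq:increments}
w_{s+1}-w_s=\begin{cases}
H_s+2\beta G_s&\text{if $s$ is light,}\\
-G_s-2\beta(H_s-1)&\text{if $s$ is heavy.}
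\end{cases}
\end{equation}
The term $s=0$ of~\eqref{eq:parts} is at most $w_1=m+\beta m(m-1)$. For $s\ge1$, we use $\sum_ub_{su}=1$ to write $\sum_ub_{su}\eta_u=\eta_s+\sum_ub_{su}(\eta_u-\eta_s)$. This gives
\[
S\le w_1+\sum_{s\text{ heavy}}(w_{s+1}-w_s)+\sum_{(s,u)\text{ mixed}}b_{su}\,|w_{s+1}-w_s|.
\]
Over the heavy positions, the numbers $G_s-1$ add up to $I$, and $H_s$ takes each of the values $1,\dots,m$ once. By~\eqref{eq:increments}, the middle sum equals $-I-m-\beta m(m-1)=-I-w_1$. Therefore
\begin{equation}\label{eq:main-term}
S\le-I+\sum_{(s,u)\text{ mixed}}b_{su}\,|w_{s+1}-w_s|.
\end{equation}

\paragraph{\boldmath Step 3: absorb the terms containing $\beta$.}
Let $\iota_u$ be the number of inversions that involve position $u$, so that $\sum_u\iota_u=2I$. Consider a mixed arc $(s,u)$. If $s$ is light, then the $G_s$ light positions up to and including $s$ all precede the heavy position $u$, so $G_s\le\iota_u$. If $s$ is heavy, then each of the $H_s-1$ heavy positions after $s$ lies either after the light position $u$ or strictly between $s$ and $u$, so $H_s-1\le\iota_u+k_s-1$. In both cases,
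\[
|w_{s+1}-w_s|\le Z_{su}+2\beta\iota_u+2\beta(k_s-1)\,\eta_s.
\]
We insert this into~\eqref{eq:main-term}. Since the load is at most $\Lambda$, the second summand contributes at most $2\beta\Lambda\cdot2I=I/2$. Since $\sum_ub_{su}=1$, the third contributes at most $2\beta\sum_s(k_s-1)\eta_s$.
\end{proof}

For $g,h\ge1$ we have $gh\ge\max\{g,h\}$, and hence $\varphi(g,h)\ge\beta\max\{g,h\}^2$. Thus $w_s\ge\beta Z_{su}^2$ on every mixed arc. Lemmas~\ref{lem:formula} and~\ref{lem:neutral} now combine to
\begin{equation}\label{eq:one-threshold}
\frac{I_\theta}2+\frac{\D\Phi_\theta}{\theta}
\le\frac1{4\Lambda}\sum_{s\ge1}(k_s-1)\,\eta_s
+\sum_{(s,u)\text{ mixed}}\left(b_{su}Z_{su}-\beta\omega_s\frac{|q_u-\theta|}{\theta}Z_{su}^2\right).
\end{equation}

\section{Integrating Over the Gaps}\label{sec:integrate}

\subsection{The Charge of an Arc}\label{sec:charge}

We now fix the state and let $\theta$ vary. Apart from endpoints, an arc $(s,u)$ with $s\ge1$ is mixed exactly when $\theta$ lies between $q_s$ and $q_u$. On this interval,
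\begin{equation}\label{eq:monotone}
Z_{su}\text{ is a nondecreasing function of }|\theta-q_u|.
\end{equation}
Indeed, if $q_s<q_u$, then $Z_{su}=H_s$, and lowering $\theta$ makes more positions heavy. If $q_s>q_u$, then $Z_{su}=G_s$, and raising $\theta$ makes more positions light. The following inequality exploits this.

\begin{lemma}\label{lem:integral}
Let $a>0$ and $c\ge0$ be distinct, and let $J$ be the open interval between them. If $Z\colon J\to[0,\infty)$ is a bounded nondecreasing function of $|\theta-c|$, then
\[
\int_J\frac{|\theta-c|}{\theta}\,Z^2\dth\;\ge\;\frac{3}{2(2a+c)}\left(\int_JZ\dth\right)^2.
\]
\end{lemma}

\begin{proof}
Let $L:=|a-c|$ and $\delta(\theta):=|1-c/\theta|$. On $J$, both $\delta$ and $Z^2$ are nondecreasing in $|\theta-c|$. Chebyshev's integral inequality and the Cauchy--Schwarz inequality give
\[
\int_J\delta Z^2\ge\frac1L\int_J\delta\int_JZ^2\ge\frac1{L^2}\left(\int_J\delta\right)\left(\int_JZ\right)^2.
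\]
By Cauchy--Schwarz again,
\[
\frac{L^4}4=\left(\int_J|\theta-c|\dth\right)^2
\le\int_J\delta\cdot\int_J\theta\,|\theta-c|\dth
=\frac{L^2(2a+c)}{6}\int_J\delta.
\]
Combining the two displays proves the lemma.
\end{proof}

Define the total potential
\[
\Phi:=\int_0^\infty\frac{\Phi_\theta}{\theta}\dth.
\]
It is finite, because the diagram is empty unless $p_n\le\theta<p_1$.

\begin{lemma}[Amortized excess]\label{lem:amortized}
In every state $\sigma$,
\begin{equation}\label{eq:amortized}
\frac{\cost(\sigma)-\OPT}{2}+\D\Phi(\sigma)
\le\frac1{4\Lambda}\sum_{s\ge1}(k_s-1)\,q_s
+\frac{4\Lambda}{3}\sum_{\text{arcs }(s,u)\colon s\ge1}\frac{b_{su}^2}{\omega_s}\,(2q_s+q_u).
\end{equation}
\end{lemma}

\begin{proof}
Integrate~\eqref{eq:one-threshold} over $\theta>0$. By Lemma~\ref{lem:gaps}, the left-hand side becomes that of~\eqref{eq:amortized}. The integral of $\eta_s$ is $q_s$, which gives the first sum.

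Consider an arc $(s,u)$ with $s\ge1$ and $q_s\ne q_u$; no other arc is ever mixed. Then $s\le n$, so $q_s>0$. Let $Y$ be the integral of $Z_{su}$ over the interval between $q_s$ and $q_u$. By~\eqref{eq:monotone}, Lemma~\ref{lem:integral} applies with $a=q_s$ and $c=q_u$. So the arc contributes at most
\[
b_{su}Y-\frac{3\beta\omega_s}{2(2q_s+q_u)}\,Y^2
\;\le\;\frac{b_{su}^2\,(2q_s+q_u)}{6\beta\omega_s},
\]
where we maximized over $Y$. It remains to note that $1/(6\beta)=4\Lambda/3$.
\end{proof}

\subsection{Constant Jumps}\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the flow of Example~\ref{ex:flow}, with $\Lambda=1$. The sum of $b_{su}^2/\omega$ over the arcs that leave a given position is
\[
\omega\sum_{j=1}^kj^2=\frac{2k+1}{3},
\]
and the same bound holds for the arcs that enter a given position. Since $\sum_sq_s=1$, the right-hand side of~\eqref{eq:amortized} is at most
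\[
\frac{k-1}{4}+\frac43\cdot\frac{2k+1}{3}\cdot(2+1)=\frac{35k+13}{12}\le4k.
\]
Taking stationary expectations and using~\eqref{eq:stationary}, we get $\E[\cost(\sigma)]-\OPT\le8k$.
\end{proof}

\subsection{Position-Dependent Jumps}

For a general jump function, we obtain the flow from a random walk along the arcs.

\begin{lemma}\label{lem:flow}
Every jump function satisfies $k_s\le2d(s)+1$ for all $s\ge1$. Moreover, it has a unit flow of load at most $3$ such that $b_{su}^2/\omega_s\le36$ for all arcs with $s\ge1$.
\end{lemma}

\begin{proof}
Since $(s,s+k_s)$ is an arc, $k_s\le d(s+k_s)\le d(s)+(k_s+1)/2$. This proves the first claim.

Start a walk at $0$, and let it step from $t$ to a uniformly random element of $\{t+1,\dots,t+k_t\}$. Let $v_t>0$ be the probability that it visits $t\ge0$. Put $\omega_t:=v_t/k_t$ for $t\ge0$, and $\omega_t:=0$ for $t<0$. The walk uses an arc $(t,u)$ with probability $\omega_t$, and for each $s\ge0$ it uses exactly one arc with $t\le s<u$. So $\omega$ is a unit flow, and $v_u=\sum_{t\colon(t,u)\text{ arc}}\omega_t$ for $u\ge1$.

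We claim that $v_u\le3/d(u)$ for $u\ge1$. Let $W$ be the set of $t\ge0$ for which $(t,u)$ is an arc. It is an interval of at most $d(u)$ integers. For $t\in W$, the pair $(t,t+k_t+1)$ is not an arc, and $t+k_t+1>u$. Hence $k_t+1>d(t+k_t+1)\ge d(u)$, that is, $k_t\ge d(u)$. Once the walk has entered $W$, its next $j$ steps therefore all stay in $W$ with probability at most $\binom{d(u)}{j}d(u)^{-j}\le1/j!$. So the expected number of visits to $W$ is at most $e<3$, and
\[
v_u=\sum_{t\in W}\frac{v_t}{k_t}\le\frac{3}{d(u)}.
\]

We have $b_{su}\le v_u$, and $d(u)$ arcs enter $u$, so the load is at most $3$. Finally, if $0\le t<s<u$ and $(t,u)$ is an arc, then so is $(t,s)$. Thus $b_{su}\le\omega_s+v_s\le2v_s$ for $s\ge1$, and
\[
\frac{b_{su}^2}{\omega_s}\le4v_sk_s\le4\cdot\frac3{d(s)}\cdot3d(s)=36.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use the flow of Lemma~\ref{lem:flow}, with $\Lambda=3$. At position $s$, there are $k_s\le 2d(s)+1\le3d(s)$ outgoing arcs and $d(s)$ incoming ones. So the right-hand side of~\eqref{eq:amortized} is at most
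\[
\sum_{s\ge1}q_s\left(\frac{2d(s)}{12}+4\cdot36\cdot7d(s)\right)\le1009\sum_{s\ge1}q_s\,d(s).
\]
The stationary expectation of the last sum is $\E[d(U)]$, and that of $\cost(\sigma)$ is $\E[U]$. By~\eqref{eq:stationary}, the theorem holds with $C=2018$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Let $\gamma:=\epsilon/(2C)$. Then $d(u):=\lceil\gamma u\rceil$ is a jump function, and Theorem~\ref{thm:general} gives $\E[U]\le\OPT+C+\frac\epsilon2\E[U]$. Hence
\[
\E[U]\le\frac{\OPT+C}{1-\epsilon/2}\le(1+\epsilon)\OPT+2C.
\]
Sleator and Tarjan~\cite{SleatorT85} proved that, for any $r\ge1$, a rule that moves an item accessed at position $u$ forward by at least $u/r-1$ positions is $2r$-competitive. Our rule satisfies this with $r=1/\gamma$.
\end{proof}

\section{Conclusion and Future Directions}

We showed that the worst-case excess cost of Move-Ahead-$k$ under i.i.d.\ requests is $\Theta(\min\{k,n\})$, and that moving a small fraction of the way to the front is both competitive and nearly optimal in the i.i.d.\ model. The upper bounds rest on an inequality that holds in every state, which is why they need no information about the stationary distribution.

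We have not optimized the constants, and it would be interesting to find the best one in Theorem~\ref{thm:main}. The conjecture that the stationary cost increases with $k$ remains open. A step towards it would be to determine the excess cost up to a constant factor for each individual distribution. Another question is whether some memoryless rule outside the move-ahead family improves on the trade-off of Corollary~\ref{cor:both}.

\appendix

\section{A Matching Lower Bound}\label{app:lower}

We show that the cost has positive drift whenever the list is too close to sorted. In this appendix, only arcs $(t,u)$ with $1\le t<u\le n$ are considered.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell_s:=\min\{d(s),s-1\}$ be the number of arcs that enter $s$, let $o_s$ be the number that leave $s$, and put $\kappa:=\ell_n$. The sequence $\ell_s$ is nondecreasing, and $\ell_s,o_s\le\kappa$.

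Write $p_i=\rho a_i$, where $a_i:=n+1-i$ and $\rho:=\frac{2}{n(n+1)}$. For a given state, define $z\in\mathbb R^n$ by $q_s=\rho(a_s+z_s)$. Since $a+z$ is a permutation of $a$, we have $\sum_sz_s=0$ and $2\sum_sa_sz_s=-\|z\|^2$. Therefore
\begin{equation}\label{eq:excess-z}
\cost(\sigma)-\OPT=\rho\sum_ssz_s=\frac{\|z\|^2}{n(n+1)}.
\end{equation}
The drift of the cost is $\sum_{(t,u)}q_u(q_t-q_u)$. Expanding it in $z$ gives
\begin{equation}\label{eq:cost-drift}
\rho^{-2}\,\D\cost(\sigma)=A+\sum_sc_sz_s+\sum_{(t,u)}z_u(z_t-z_u),
\end{equation}
where
\[
A:=\sum_ua_u\binom{\ell_u+1}2,\qquad
c_s:=(o_s-\ell_s)\,a_s+\binom{\ell_s+1}2-\binom{o_s+1}2.
\]
We bound the three terms of~\eqref{eq:cost-drift} in turn.

For $u>\lceil n/2\rceil$, the hypothesis on $d$ gives $\ell_u\ge\kappa/4$. The corresponding $a_u$ add up to $\binom{\lfloor n/2\rfloor+1}{2}\ge n^2/16$. Hence $A\ge n^2\kappa^2/512$.

For $s\le n-\kappa$ we have $o_s\ge\ell_s$, because $\ell$ is nondecreasing. Since $\sum_s(o_s-\ell_s)=0$, it follows that $\sum_s|o_s-\ell_s|\le2\kappa^2$, and so $\sum_s(o_s-\ell_s)^2\le2\kappa^3$. Using $|c_s|\le n|o_s-\ell_s|+\kappa^2$ and $\kappa\le n$, we get
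\[
\|c\|\le\sqrt2\,n\kappa^{3/2}+\sqrt n\,\kappa^2\le3n\kappa^{3/2}.
\]

The last term of~\eqref{eq:cost-drift} has absolute value at most $2\kappa\|z\|^2$, because $|z_tz_u|\le(z_t^2+z_u^2)/2$ and $\ell_s,o_s\le\kappa$.

Define $y\ge0$ by $\E\|z\|^2=y^2n^2\kappa$, where the expectation is in stationarity. By~\eqref{eq:stationary}, the expectation of~\eqref{eq:cost-drift} is zero. With Cauchy--Schwarz, this yields
\[
\frac{n^2\kappa^2}{512}\le A\le(3y+2y^2)\,n^2\kappa^2.
\]
So $y$ is at least a positive absolute constant. By~\eqref{eq:excess-z}, the stationary excess cost is at least $y^2\kappa/2=\Omega(\min\{d(n),n\})$.
\end{proof}

We now justify the claim that the trade-off in Corollary~\ref{cor:both} cannot be improved by a move-ahead rule. Suppose that Move-Ahead-$d$ is $r$-competitive for all list lengths. If the last item is always requested, then only $\kappa+1$ distinct items are ever accessed. The rule pays $n$ per request, while an offline algorithm pays at most $\kappa+1$ after one rearrangement. Hence $\kappa\ge n/(2r)$. Since $d$ grows at most linearly, infinitely many $n$ satisfy $d(n)\le4d(\lceil n/2\rceil)$. For these $n$, the distribution of Theorem~\ref{thm:lower} has $\OPT=(n+2)/3$, and the stationary cost is at least $(1+\Omega(1/r))\,\OPT$.

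\section{A Bound for Finitely Many Requests}\label{app:finite}

The potential $\Phi$ can be large when $p_n$ is tiny. We avoid this by discarding very small thresholds.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $n\le2$ every request costs at most $2$, so assume $n\ge3$. Use the flow of Example~\ref{ex:flow}, and put
\[
\tau:=n^{-3},\qquad\Psi:=\int_\tau^\infty\frac{\Phi_\theta}{\theta}\dth.
\]
We repeat the proof of Lemma~\ref{lem:amortized}, integrating~\eqref{eq:one-threshold} only over $\theta\ge\tau$. Since $I_\theta\le n^2/4$, the integral of $I_\theta/2$ decreases by at most $1/(8n)$.

Consider an arc $(s,u)$ whose interval of thresholds is cut by $\tau$. If $q_u<\tau<q_s$, we replace $Z_{su}$ by zero below $\tau$. This preserves~\eqref{eq:monotone}, so the bound for the arc is unchanged. If $q_s<\tau<q_u$, then $s\le n$, and we apply Lemma~\ref{lem:integral} with $a=\tau$. This increases the bound for the arc by at most $\frac43\cdot2\tau\,b_{su}^2/\omega$. The total increase is at most $\frac83n\tau\cdot\frac{2k+1}3\le\frac{8k}{3n^2}$.

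Together with the calculation in Section~\ref{sec:constant}, this shows that in every state,
\[
\frac{\cost(\sigma)-\OPT}{2}+\D\Psi(\sigma)\le4k+\frac1{8n}+\frac{8k}{3n^2}\le\frac{9k}2.
\]
Take expectations and sum over the first $T$ requests. The drift terms telescope, and $\Psi\ge0$. So the expected total cost is at most $(\OPT+9k)T+2\Psi(\sigma_0)$, where $\sigma_0$ is the initial list.

A diagram has at most $n^2/4$ cells. Each of them satisfies $g+h\le n$, and hence $\varphi(g,h)\le n^2$. Since $\omega\le2/k^2$, we have $\Phi_\theta\le n^4/(2k^2)$, and $\Phi_\theta=0$ for $\theta\ge1$. Therefore
\[
2\Psi(\sigma_0)\le\frac{n^4}{k^2}\ln\frac1\tau=\frac{3n^4\ln n}{k^2}.\qedhere
\]
\end{proof}

\end{document}
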